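\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\R}[1]{\textsc{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\unit}{\mathtt{unit}}
\newcommand{\VN}{\mathtt{nat}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\nil}{\langle\rangle}
\newcommand{\fl}[1]{\lvert #1\rvert}
\newcommand{\cps}[1]{\underline{#1}}
\newcommand{\ap}[1]{\mathbin{@_{#1}}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\red}{\longrightarrow}
\newcommand{\Int}{\kw{Int}}
\newcommand{\CD}{\kw{CpsDefun}}
\newcommand{\linexp}{\textsc{lin}$_{\textsc{exp}}$}
\newcommand{\tif}[3]{\kw{if0}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\tcase}[5]{\kw{case}\ #1\ \kw{of}\
  \kw{inl}(#2)\Rightarrow #3;\ \kw{inr}(#4)\Rightarrow #5}
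\newcommand{\Rule}[3]{\text{\R{#1}}\;\dfrac{#2}{#3}}

\begin{document}

\title[Call Traces of Interaction and Defunctionalization]
  {On the Call Traces of Interaction Semantics and Defunctionalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CPS-translation, Defunctionalization, Int-construction,
  Geometry of Interaction, Stack Machines}

\begin{abstract}
  A higher-order program can be compiled to first-order code by interpreting
  it in a model of computation by interaction, or by CPS-translation followed
  by defunctionalization. Sch\"opp has shown that, for closed terms of a linear
  call-by-name language with natural numbers, the call trace of the first
  program simplifies that of the second. His proof combines two substitution
  lemmas, a logical-relations argument and an induction over
  $\beta$-reductions. This paper gives a proof that considers a single call at
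  a time. We show that once the bracketing of arguments is forgotten, both
  programs become the same program for a stack machine with four instructions.
  The argument also sharpens the theorem: corresponding calls carry exactly the
  same numbers, in the same order.
\end{abstract}

\maketitle

\section{Introduction}

Game Semantics~\cite{AJM,HO} and the Geometry of Interaction~\cite{Girard}
describe a program by the messages that it exchanges with its environment.
Since the exchange of messages can be implemented by jumps, such models give
rise to compilers. They have been used in this way for functional
languages~\cite{Mackie}, for circuits~\cite{Ghica} and for computation in
sublinear space~\cite{IntML}. A more familiar route from higher-order programs
to jumps is to translate into continuation passing style (CPS) and then to
defunctionalize~\cite{Reynolds}.

Sch\"opp~\cite{Sch13,Sch14} discovered that the two routes lead to almost the
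same code. He compares an interpretation based on the Int
construction~\cite{JSV} with a variant of the call-by-name CPS-translation of
Hofmann and Streicher~\cite{HS}, followed by the flow-based
defunctionalization of Banerjee, Heintze and Riecke~\cite{BHR}. His main
theorem~\cite[Theorem~7.4]{Sch14} concerns closed linear terms of type~$\NN$.
It says that the two compiled programs jump to the same labels in the same
order, and that the numbers passed by the interactive program at each jump are
among those passed by the defunctionalized one.

The proof in~\cite{Sch14} follows the evaluation of the source term. To pass
over a $\beta$-reduction, it uses a substitution lemma for each translation,
which relates traces up to the renaming of labels and the deletion of calls. To
split the trace of a sum into the traces of its summands, it uses a lemma,
proved by logical relations, which says that computations terminate and do not
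depend on their continuation.

The aim of this paper is to prove the theorem without evaluating the source
term. We need neither substitution lemmas nor termination, as it is enough to
inspect each target equation by itself. A small example shows what to look for.

\subsection{Two Translations of a Sum}

The term $1+2$ is compiled to the following two programs. The left one comes
from defunctionalization and the right one from the interactive interpretation.
\begin{align*}
  q(\nil,k) &= q_s(\nil,\tup{k})            & q() &= q_s()\\
  q_s(\nil,k) &= a_s(k,1)                   & q_s() &= a_s(1)\\
  a_s(\tup{k},m) &= q_t(\nil,\tup{k,m})     & a_s(m) &= q_t(m,\nil)\\
  q_t(\nil,k) &= a_t(k,2)                   & q_t(u,\nil) &= a_t(u,2)\\
  a_t(\tup{k,m},n) &= a(k,m+n)              & a_t(m,n) &= a(m+n)
\end{align*}
Both must remember the first summand while the second is computed. The left
program stores it in the closure $\tup{k,m}$ of a continuation. The right one
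attaches it to the request for the second summand and gets it back with the
answer. Start the programs with $q(\nil,\nil)$ and $q()$ respectively, and
record for each call only its label and the numbers in its argument, read from
left to right. In both cases the result is
\[
  (q,\varepsilon)\quad (q_s,\varepsilon)\quad (a_s,1)\quad (q_t,1)\quad
  (a_t,1\,2)\quad (a,3).
\]
This is how a stack machine computes $1+2$.

The same happens at all types, for two reasons. In the interactive program, the
treatment of higher-order functions consists of rebracketing messages and
prefixing them with saved values, and a stack instruction is insensitive to
both. In the defunctionalized program, the closures of unevaluated arguments
contain no numbers, so that all saved numbers lie in the one current
continuation.

\subsection{Overview}

Sections~\ref{sect:target}--\ref{sect:int} recall the languages and the two
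translations. The definitions there are those of~\cite{Sch14}, but no lemma of
that paper is assumed. The theorem and its proof are in
Section~\ref{sect:relating}. Section~\ref{sect:conclusion} discusses related
work.

\section{Target Language}
\label{sect:target}

The target language is first-order. Its types $A,C$ include $\unit$, $\VN$,
products and sums. The \emph{expressions} that we need are built from
variables, $\nil$, numerals, addition, pairs,
$\kw{let}\ \tup{x,y}=e\ \kw{in}\ e'$ and $\kw{iszero}(e)$. They are typed and
evaluated in the usual way, where $\kw{iszero}(n)$ evaluates to
$\kw{inl}(\nil)$ if $n=0$ and to $\kw{inr}(\nil)$ otherwise. Tuples
$\tup{e_1,\dots,e_n}$ are coded by nested pairs.

A \emph{program} consists of lists of entry and exit labels and a set of
\emph{definitions}, at most one for each label and none for an exit label. A
definition has one of the forms
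\[
  f(x)=g(e),\qquad f(x)=\tcase{e}{y}{g(e_1)}{z}{h(e_2)}.
\]
We write $f()$ for $f(\nil)$ and $f(v,w)$ for $f(\tup{v,w})$, and we use tuple
patterns on the left to abbreviate projections. Our $f$ is written
$\mathit{apply}_f$ in~\cite{Sch14}.

A \emph{call} $f(v)$ consists of a label and a value. We write
$f(v)\red_P g(w)$ if $P$ defines~$f$ and evaluating the right-hand side of the
definition with argument~$v$ leads to the call $g(w)$. This relation is
deterministic. A \emph{call-trace} is a finite sequence of calls in which each
call steps to the next.

A program is \emph{well-typed} if argument types can be assigned to its labels
so that all definitions respect them. A call is then well-typed if its value
has the type of its label. Since expressions evaluate to values of their type,
a well-typed call to a defined label steps to a well-typed call.

\begin{definition}
  The \emph{flattening} $\fl v$ of a value is the list of numbers given by
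  \[
    \fl n = n,\qquad \fl{\tup{v,w}}=\fl v\,\fl w,\qquad
    \fl v=\varepsilon\ \text{ otherwise.}
  \]
  Let $\mathcal V(v)$ be the multiset of the entries of $\fl v$. A call-trace
  $f_1(v_1)\dots f_n(v_n)$ \emph{simplifies} $g_1(w_1)\dots g_n(w_n)$ if
  $f_i=g_i$ and $\mathcal V(v_i)\subseteq\mathcal V(w_i)$ for all~$i$.
\end{definition}

The notions of $\mathcal V$ and of simplification are the ones
from~\cite[Section~7]{Sch14}.

\section{Source Language}
\label{sect:source}

The source language \linexp{} is a linear $\lambda$-calculus with weakening and
with base types $B\in\{1,\NN\}$. In a function type $A\cdot X\to Y$, the
\emph{subexponential}~$A$ is an arbitrary target type. It is the type of the
data that the function saves while it queries its argument.

The two translations use the same labels, so we put them into the source
derivation once and for all. Each occurrence of a base type carries a question
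label~$q$ and an answer label~$a$:
\[
  X,Y \ ::=\ B[q,a] \ \mid\ A\cdot X\to Y.
\]
The labels of a type are arranged in two lists.
\begin{align*}
  B[q,a]^- &= q & (A\cdot X\to Y)^- &= Y^-X^+\\
  B[q,a]^+ &= a & (A\cdot X\to Y)^+ &= Y^+X^-
\end{align*}
The first label of $X^-$ is the \emph{head} $\hd(X)$, and $X^{(q)}$ is~$X$ with
its head replaced by~$q$. A context $\Gamma$ is a list of declarations
$x\colon A\cdot X$, and $\Gamma^\pm$ is the concatenation of the
lists~$X^\pm$, from right to left. The context $A\cdot\Gamma$ has
$x\colon(A\times C)\cdot X$ in place of each $x\colon C\cdot X$. A sequent
$\Gamma\vdash t\colon X$ has the entry labels $X^-\Gamma^+$ and the exit labels
$X^+\Gamma^-$.

\begin{figure}[t]
\begin{small}
\begin{gather*}
  \Rule{ax}{}{x\colon\unit\cdot X\vdash x\colon X'}
  \qquad
  \Rule{const}{}{\vdash c\colon B[q,a]}
  \\[1.5ex]
  \Rule{weak}{\Gamma\vdash t\colon Y}{\Gamma,\,x\colon A\cdot X\vdash t\colon Y}
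  \qquad
  \Rule{exch}{\Gamma,\,y\colon C\cdot Y,\,x\colon A\cdot X,\,\Delta\vdash t\colon Z}
             {\Gamma,\,x\colon A\cdot X,\,y\colon C\cdot Y,\,\Delta\vdash t\colon Z}
  \\[1.5ex]
  \Rule{$\to$i}{\Gamma,\,x\colon A\cdot X\vdash t\colon Y}
               {\Gamma\vdash\lambda x.\,t\colon A\cdot X\to Y^{(q)}}
  \qquad
  \Rule{$\to$e}{\Gamma\vdash s\colon A\cdot X\to Y\qquad\Delta\vdash t\colon X}
               {\Gamma,\,A\cdot\Delta\vdash s\ t\colon Y^{(q)}}
  \\[1.5ex]
  \Rule{add}{\Gamma\vdash s\colon\NN[q_s,a_s]\qquad\Delta\vdash t\colon\NN[q_t,a_t]}
            {\Gamma,\,\VN\cdot\Delta\vdash s+t\colon\NN[q,a]}
  \\[1.5ex]
  \Rule{if}{\Gamma\vdash s\colon\NN[q_s,a_s]\qquad
            \Delta_1\vdash t_1\colon\NN[q_1,a_1]\qquad
            \Delta_2\vdash t_2\colon\NN[q_2,a_2]}
           {\Gamma,\,\Delta_1,\,\Delta_2\vdash\tif{s}{t_1}{t_2}\colon\NN[q,a]}
\end{gather*}
\end{small}
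\caption{Source Language (\linexp) with Labels}
\label{fig:source}
\end{figure}

The typing rules appear in Figure~\ref{fig:source}. In \R{const}, either $c$ is
$*$ and $B$ is~$1$, or $c$ is a numeral and $B$ is~$\NN$. We write $q_t$ for
$\hd(Y)$ in \R{$\to$i} and $q_s$ for $\hd(Y)$ in \R{$\to$e}. In \R{ax}, the
types $X$ and~$X'$ differ only in their labels. A \emph{link} of $(X,X')$ is a
pair $(f,g)$ of labels that stand at the same position in $X'^-$ and $X^-$
respectively, or at the same position in $X^+$ and $X'^+$ respectively.

The labels that a rule introduces must be fresh and pairwise distinct. The
derivations of different premises must not share labels, except for those
of~$X$ in \R{$\to$e}. Any unlabelled derivation can be labelled in this way by
induction: the labels in each sequent are pairwise distinct, so in \R{$\to$e}
we can rename the second derivation to agree with the first on~$X$. Below, a
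term always stands for a labelled derivation of it.

Each rule \emph{owns} the labels for which the translations will emit code.
Rule \R{ax} owns its entry labels, \R{const}, \R{$\to$i} and \R{$\to$e}
own~$q$, \R{add} owns $q,a_s,a_t$, and \R{if} owns $q,a_s,a_1,a_2$. By
induction, no label in a derivation is owned twice and no exit label is owned.
Indeed, a rule owns only fresh labels and exit labels of its premises, none of
them an exit label of its conclusion, and each shared label in \R{$\to$e} is an
exit label of one of the two premises.

\section{CPS-Translation and Defunctionalization}
\label{sect:cps}

The CPS-translation produces simply-typed terms, whose types are $\bot$ and
\[
  T\ ::=\ B\ \mid\ T\times T\ \mid\ \neg_l T.
\]
An abstraction $\lambda^l z.\,u$ has type $\neg_l T$ if $u\colon\bot$ for
$z\colon T$. An application $u\ap l u'$ has type~$\bot$ if $u\colon\neg_l T$
and $u'\colon T$. Conditionals occur only at type~$\bot$. A source type~$X$
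gives a type $\cps X$ of continuations and a type $\overline X$ of
computations:
\[
  \cps{B[q,a]}=\neg_a B,\qquad
  \cps{A\cdot X\to Y}=\overline X\times\cps Y,\qquad
  \overline X=\neg_{\hd(X)}\,\cps X.
\]
We call $\neg_l T$ a \emph{thunk type} if $T$ is not a base type. Every
$\overline X$ is a thunk type.

Variables are translated by $\eta$-expansion. For $x\colon\overline X$ and
$k\colon\cps{X'}$, define $\eta_{X,X'}(x)\colon\overline{X'}$ and
$\theta_{X,X'}(k)\colon\cps X$ by
\begin{align*}
  \eta_{X,X'}(x) &= \lambda^{\hd(X')}k.\ x\ap{\hd(X)}\theta_{X,X'}(k),\\
  \theta_{B[q,a],\,B[q',a']}(k) &= \lambda^a n.\ k\ap{a'} n,\\
  \theta_{A\cdot Y\to Z,\,A\cdot Y'\to Z'}(k) &=
    \kw{let}\ \tup{y,k'}=k\ \kw{in}\ \tup{\eta_{Y',Y}(y),\,\theta_{Z,Z'}(k')}.
\end{align*}
The abstractions in $\eta_{X,X'}(x)$ correspond to the links $(f,g)$ of
$(X,X')$: the abstraction has label~$f$ and its body is an application with
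label~$g$. The outermost abstraction accounts for the link between the heads.
That $\theta_{X,X'}(k)$ accounts for the others follows by induction on~$X$,
since the links of $(A\cdot Y\to Z,\,A\cdot Y'\to Z')$ are those of $(Y',Y)$
and those of $(Z,Z')$.

A derivation of $\Gamma\vdash t\colon X$ is translated to a term
$\cps t\colon\overline X$, in which each variable $x\colon A\cdot Y$
of~$\Gamma$ has type~$\overline Y$. Rules \R{weak} and \R{exch} leave the term
unchanged. The other rules are translated as follows.
\begin{align*}
  \cps x &= \eta_{X,X'}(x)\\
  \cps c &= \lambda^q k.\ k\ap a c\\
  \cps{\lambda x.\,t} &= \lambda^q\tup{x,k}.\ \cps t\ap{q_t}k\\
  \cps{s\ t} &= \lambda^q k.\ \cps s\ap{q_s}\tup{\cps t,k}\\
  \cps{s+t} &= \lambda^q k.\ \cps s\ap{q_s}
     \bigl(\lambda^{a_s}m.\ \cps t\ap{q_t}(\lambda^{a_t}n.\ k\ap a(m+n))\bigr)\\
  \cps{\tif{s}{t_1}{t_2}} &= \lambda^q k.\ \cps s\ap{q_s}
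     (\lambda^{a_s}m.\ \tif{m}{u_1}{u_2}),\\
     &\phantom{{}={}}\text{where } u_i=\cps{t_i}\ap{q_i}(\lambda^{a_i}n.\ k\ap a n)
\end{align*}
Thus $\cps t$ has exactly one abstraction for each owned label, and no others.

Defunctionalization replaces each abstraction by its \emph{closure}, the tuple
of its free variables $z_1,\dots,z_n$:
\begin{align*}
  (\lambda^l z.\,u)^* &= \tup{z_1,\dots,z_n},\\
  (u\ap l u')^* &= l(u^*,u'^*),\\
  (\tif{m}{u}{u'})^* &= \tcase{\kw{iszero}(m)}{\_}{u^*}{\_}{u'^*}.
\end{align*}
The map $(-)^*$ sends the constant $*$ to~$\nil$ and commutes with the
remaining constructs. The program $\CD(t)$ has the entry and exit labels of the
sequent. For each abstraction $\lambda^l p.\,u$ in~$\cps t$, where $p$ is a
variable or a pair pattern, it has the definition
\[
  l(\tup{z_1,\dots,z_n},\,p)=u^*.
\]
As in~\cite{Sch14}, we order the closure for~$a_t$ in \R{add} as $\tup{k,m}$.
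The opposite order would only swap the two components where the closure is
built and where it is matched, which changes no multiset $\mathcal V(v)$. The
order in all other closures plays no role.

\section{Interactive Interpretation}
\label{sect:int}

The interactive interpretation gives each label of a sequent a target type. In
$B[q,a]$, the label~$q$ has type $\unit$, and $a$ has type $\unit$ if $B=1$ and
$\VN$ if $B=\NN$. A label of type~$C$ in~$X$ has type $A\times C$ in
$A\cdot X\to Y$ and in the declaration $x\colon A\cdot X$, while the labels
of~$Y$ keep their types. In particular, $\hd(X)$ has type $\unit$ in~$X$.

The program $\Int(t)$ has the entry and exit labels of the sequent and a set
$I(t)$ of definitions. For $\Delta\vdash t\colon X$, an auxiliary set
$I(A\cdot t)$ is obtained from $I(t)$ in two steps.
\begin{enumerate}
  \item \emph{Saving.} A value $u$ of type~$A$ is passed along unchanged. That
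    is, $f(x)=g(e)$ becomes $f(u,x)=g(u,e)$, and the two branches of a case
    distinction are treated in the same way.
  \item \emph{Rebracketing.} At the labels of~$\Delta$, arguments
    $\tup{u,\tup{v,w}}$ are replaced by $\tup{\tup{u,v},w}$, both in patterns
    and in calls. These labels then have the types prescribed by
    $A\cdot\Delta$.
\end{enumerate}
The set $I(t)$ is defined by induction on the derivation. Rules \R{weak} and
\R{exch} leave it unchanged.
\begin{itemize}
  \item Rule \R{ax}. For each link $(f,g)$ of $(X,X')$, take $f(z)=g(\nil,z)$
    if $f$ is in $X'^-$, and $f(\nil,z)=g(z)$ if $f$ is in~$X^+$.
  \item Rule \R{const}. Take $q()=a(c^*)$.
  \item Rule \R{$\to$i}. Take $I(t)$ and $q()=q_t()$.
  \item Rule \R{$\to$e}. Take $I(s)$, $I(A\cdot t)$ and $q()=q_s()$.
  \item Rule \R{add}. Take $I(s)$, $I(\VN\cdot t)$ and
    \[
      q()=q_s(),\qquad a_s(m)=q_t(m,\nil),\qquad a_t(m,n)=a(m+n).
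    \]
  \item Rule \R{if}. Take $I(s)$, $I(t_1)$, $I(t_2)$ and
    \begin{gather*}
      q()=q_s(),\qquad a_1(n)=a(n),\qquad a_2(n)=a(n),\\
      a_s(m)=\tcase{\kw{iszero}(m)}{y}{q_1(y)}{z}{q_2(z)}.
    \end{gather*}
\end{itemize}
By induction, $\Int(t)$ defines exactly the owned labels and is well-typed,
with the above types for the labels of the sequent. For \R{$\to$e}, note that a
label of type~$C$ in~$X$ has type $A\times C$ both in $I(s)$ and in
$I(A\cdot t)$.

This is the program that is constructed in the proof
of~\cite[Proposition~7.2]{Sch14} and to which the theorem refers. We have only
added the evident clauses for~$*$ and for the structural rules.

\section{Relating the Translations}
\label{sect:relating}

We can now state the result. Its last sentence
is~\cite[Theorem~7.4]{Sch14}.

\begin{theorem}
  \label{thm:main}
  Let\/ $\vdash t\colon\NN[q,a]$ be derivable and let $n\geq 1$. Then
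  $\Int(t)$ has a call-trace $f_1(v_1)\dots f_n(v_n)$ beginning with $q()$ if
  and only if\/ $\CD(t)$ has a call-trace $g_1(w_1)\dots g_n(w_n)$ beginning
  with $q(\nil,\nil)$. In that case,
  \[
    f_i=g_i\quad\text{and}\quad\fl{v_i}=\fl{w_i}
    \qquad\text{for } i=1,\dots,n.
  \]
  In particular, every call-trace of\/ $\Int(t)$ from $q()$ simplifies the
  equally long call-trace of\/ $\CD(t)$ from $q(\nil,\nil)$.
\end{theorem}

For the proof we show that both programs implement one and the same stack
program.

\subsection{Stack Programs}

A \emph{stack program} assigns an instruction to each of finitely many labels.
It acts deterministically on pairs $(f,\sigma)$ of a label and a list of
numbers, according to the instruction for~$f$:
\[
\begin{array}{l@{\qquad}l}
  \kw{goto}\ g & (f,\sigma)\red(g,\sigma)\\
  \kw{push}\ n\ g & (f,\sigma)\red(g,\sigma\,n)\\
  \kw{add}\ g & (f,\sigma\,m\,n)\red(g,\sigma\,(m+n))\\
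  \kw{test}\ g\ h & (f,\sigma\,0)\red(g,\sigma),\quad
                    (f,\sigma\,n)\red(h,\sigma)\text{ if } n\neq 0.
\end{array}
\]
Instructions touch only the right end of the list, so that
\begin{equation}
  \label{eq:frame}
  (f,\sigma)\red(g,\sigma')\quad\text{implies}\quad
  (f,\tau\sigma)\red(g,\tau\sigma').
\end{equation}

The stack program $S(t)$ has an instruction for each owned label. Every rule in
the derivation of~$t$ contributes as follows.
\[
\begin{array}{l@{\qquad}l}
  \text{\R{ax}} & f\colon\kw{goto}\ g\quad\text{for each link }(f,g)\\
  \text{\R{const}} & q\colon\kw{push}\ c\ a\ \text{ if $c$ is a numeral,}\quad
                     q\colon\kw{goto}\ a\ \text{ if } c=*\\
  \text{\R{$\to$i}} & q\colon\kw{goto}\ q_t\\
  \text{\R{$\to$e}} & q\colon\kw{goto}\ q_s\\
  \text{\R{add}} & q\colon\kw{goto}\ q_s,\quad a_s\colon\kw{goto}\ q_t,\quad
                   a_t\colon\kw{add}\ a\\
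  \text{\R{if}} & q\colon\kw{goto}\ q_s,\quad a_s\colon\kw{test}\ q_1\ q_2,\quad
                  a_1\colon\kw{goto}\ a,\quad a_2\colon\kw{goto}\ a
\end{array}
\]

\begin{definition}
  Let $P$ be $\Int(t)$ or $\CD(t)$. We say that $P$ \emph{implements $S(t)$ on}
  a set of calls if, for each call $f(v)$ in the set whose label is owned,
  there is a call $g(w)$ in the set such that $f(v)\red_P g(w)$ and
  $(f,\fl v)\red(g,\fl w)$ in~$S(t)$.
\end{definition}

\subsection{Interactive Interpretation}

\begin{lemma}
  \label{lem:int}
  $\Int(t)$ implements $S(t)$ on the well-typed calls.
\end{lemma}
\begin{proof}
  A well-typed call to an owned label steps to a well-typed call. It remains to
  see that each definition acts on flattenings as the instruction for its label
  does.

  This is true when the definition is introduced. The one for a numeral~$c$
  maps $\varepsilon$ to~$c$, the one for $a_t$ in \R{add} maps $m\,n$ to $m+n$,
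  and the one for $a_s$ in \R{if} maps $m$ to~$\varepsilon$ and branches on
  $m=0$. All others jump to the stated label and at most insert or
  remove~$\nil$.

  Later rules modify a definition only by saving and rebracketing. Saving turns
  a step $f(v)\red g(w)$ into $f(u,v)\red g(u,w)$. This prefixes both
  flattenings with~$\fl u$, which preserves the property by~\eqref{eq:frame}.
  Rebracketing does not change flattenings.
\end{proof}

\subsection{CPS-Translation and Defunctionalization}

For $\CD(t)$ we must first say which calls have the expected shape. With
$\cps t$ fixed, define inductively when a value \emph{represents} a type~$T$.
\begin{itemize}
  \item The value $\nil$ represents~$1$, numerals represent~$\NN$, and
    $\tup{v,v'}$ represents $T\times T'$ if $v$ represents~$T$ and $v'$
    represents~$T'$.
  \item If $\cps t$ has an abstraction with label~$l$, type $\neg_l T$ and free
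    variables $z_i\colon T_i$, then $\tup{v_1,\dots,v_n}$ represents $\neg_l T$
    whenever each $v_i$ represents~$T_i$.
  \item If no abstraction has label~$l$, then $\nil$ represents every
    $\neg_l T$.
\end{itemize}
A call $l(w,v)$ is \emph{well-formed} if, for some~$T$, the value $w$
represents $\neg_l T$ and $v$ represents~$T$.

\begin{lemma}
  \label{lem:values}
  Let $u\colon T$ be a subterm of\/ $\cps t$ with $T\neq\bot$, and let $\rho$
  map its free variables to values that represent their types.
  \begin{enumerate}
    \item Under $\rho$, the expression $u^*$ evaluates to a value $u\rho$ that
      represents~$T$.
    \item Every value that represents a thunk type has empty flattening.
    \item If $u$ is $\theta_{X,X'}(k)$, then $\fl{u\rho}=\fl{\rho(k)}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Use induction on~$u$. As $T\neq\bot$, the term is a variable, constant,
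  sum, pair, $\kw{let}$ or abstraction. An abstraction evaluates to the tuple
  of the values of its free variables, which represents its type by the second
  clause above. The other cases follow from the first clause.

  (2) Use induction on the definition of representation. The value is $\nil$ or
  the closure of an abstraction of thunk type. Such an abstraction has the form
  $\cps s$ or $\eta_{Y,Y'}(y)$, since all other abstractions have a parameter
  of base type. Its free variables therefore have thunk types, and the
  induction hypothesis applies to all components of the closure.

  (3) Use induction on~$X$. For a base type, $u\rho$ is $\tup{\rho(k)}$. For a
  function type, $\rho(k)$ and $u\rho$ are pairs. Their first components
  represent thunk types, so they have empty flattening by~(2). Their second
  components have equal flattenings by the induction hypothesis.
\end{proof}

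\begin{lemma}
  \label{lem:defun}
  $\CD(t)$ implements $S(t)$ on the well-formed calls.
\end{lemma}
\begin{proof}
  Consider a well-formed call to an owned label. It matches the pattern of the
  definition, and binds the parameter and the free variables of the
  corresponding abstraction to values that represent their types. The body of
  the abstraction is an application, or a conditional on a number with an
  application in each branch. By Lemma~\ref{lem:values}(1), the call steps to a
  well-formed call.

  The table below lists all forms of definitions, with the flattening of the
  argument before and after the step. We write $\kappa$ for the flattening of
  the value of~$k$, and we identify $m$ and~$n$ with their values. The
  variables $x,\vec x,\vec y$ and the terms $\cps s,\cps t,\cps{t_i}$ have
  thunk types, so they contribute nothing by Lemma~\ref{lem:values}(2). The
  first row uses Lemma~\ref{lem:values}(3).
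  \[
  \renewcommand{\arraystretch}{1.2}
  \begin{array}{l|l|l|l}
    \text{Rule} & \text{Definition} & \text{Before} & \text{After}\\ \hline
    \text{\R{ax}}
      & f(\tup{x},k)=g(x,\theta(k)^*) & \kappa & \kappa\\
      & f(\tup{k},n)=g(k,n) & \kappa\,\fl n & \kappa\,\fl n\\
    \text{\R{const}}
      & q(\nil,k)=a(k,c^*) & \kappa & \kappa\,\fl{c^*}\\
    \text{\R{$\to$i}}
      & q(\tup{\vec x},\tup{x,k})=q_t(\cps t^*,k) & \kappa & \kappa\\
    \text{\R{$\to$e}}
      & q(\tup{\vec x},k)=q_s(\cps s^*,\tup{\cps t^*,k}) & \kappa & \kappa\\
    \text{\R{add}, \R{if}}
      & q(\tup{\vec x},k)=q_s(\cps s^*,\tup{\vec y,k}) & \kappa & \kappa\\
    \text{\R{add}}
      & a_s(\tup{\vec y,k},m)=q_t(\cps t^*,\tup{k,m}) & \kappa\,m & \kappa\,m\\
      & a_t(\tup{k,m},n)=a(k,m+n) & \kappa\,m\,n & \kappa\,(m+n)\\
    \text{\R{if}}
      & a_s(\tup{\vec y,k},m)=q_1(\cps{t_1}^*,\tup{k})\ \text{ if } m=0
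        & \kappa\,m & \kappa\\
      & a_s(\tup{\vec y,k},m)=q_2(\cps{t_2}^*,\tup{k})\ \text{ if } m\neq 0
        & \kappa\,m & \kappa\\
      & a_i(\tup{k},n)=a(k,n) & \kappa\,n & \kappa\,n
  \end{array}
  \]
  In the first two rows $(f,g)$ is a link, as noted in Section~\ref{sect:cps}.
  Each row is thus a step of the instruction that $S(t)$ has for the label in
  question.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The call $q()$ is well-typed. The call $q(\nil,\nil)$ is well-formed, because
  $\cps t$ is a closed abstraction of type $\neg_q\neg_a\NN$ and no abstraction
  has the exit label~$a$. Both arguments have empty flattening.

  Suppose that, after the same number of steps, $\Int(t)$ has reached a
  well-typed call $f(v)$ and $\CD(t)$ a well-formed call $f(w)$ with
  $\fl v=\fl w$. If $f$ is not owned, then both programs stop. Otherwise, by
  Lemmas~\ref{lem:int} and~\ref{lem:defun}, they step to a well-typed call
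  $g(v')$ and a well-formed call $h(w')$, and both $(g,\fl{v'})$ and
  $(h,\fl{w'})$ are successors of $(f,\fl v)$ in~$S(t)$. Stack programs are
  deterministic, so $g=h$ and $\fl{v'}=\fl{w'}$. The theorem follows by
  induction on~$n$.
\end{proof}

\section{Conclusion}
\label{sect:conclusion}

For the linear language, interactive interpretation and defunctionalized CPS
are two ways of bracketing the same stack of numbers. One follows the
subexponentials in the types and the other the nesting of closures. Flattening
removes the difference, which reduces the comparison of traces to a check of
single equations. It also shows that the inclusion of multisets in Sch\"opp's
theorem is always an equality. This agrees with his
example~\cite[Example~7.3]{Sch14}, where he notes that the two traces differ
only by $\nil$-values.

The ideas behind the stack machine are old. That a first-order representation
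of continuations yields a machine with a stack goes back to
Reynolds~\cite{Reynolds} and Wand~\cite{Wand}. It was developed systematically
by Danvy and Nielsen~\cite{DN}, and Biernacka, Biernacki and Danvy~\cite{BBD}
work it out for sums of numbers. The table in Lemma~\ref{lem:defun} displays
the fact that a CPS-translated program uses its current continuation linearly,
a discipline studied by Berdine, O'Hearn, Reddy and Thielecke~\cite{BORT}. On
the interactive side, Mackie's machine~\cite{Mackie} already carries numerical
data in its token. Our contribution is to observe that the two stacks coincide,
and that this one-step invariant proves the theorem.

Interaction has also been related to abstract machines for the pure
$\lambda$-calculus, by Danos, Herbelin and Regnier~\cite{DHR}, by Accattoli,
Dal Lago and Vanoni~\cite{ADV}, and recently by Catozi, Dal Lago and
Vanoni~\cite{CDV}. That work deals with the duplication of arguments. It does
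not concern the numbers stored by the two compiled programs considered here.

Like the theorem in~\cite{Sch14}, ours does not cover contraction or recursion.
With contraction both programs branch on the tags of sum types, and flattening
forgets these tags. Extending the proof would require an invariant that also
matches the tags in messages with the tags in closures.

\end{document}
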